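\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ago}{\mathfrak{a}}
\newcommand{\gggg}{\mathfrak{g}}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\nnn}{\mathfrak{n}}
\newcommand{\ppp}{\mathfrak{p}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bs}{\backslash}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Cancellation in pairs for the truncated kernel]{Cancellation in pairs for Arthur's truncated kernel over a function field}
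\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group over the constant field of a global function field. Yu proved that each coarse geometric term of a variant of Arthur's truncated kernel, for $G$ or for its Lie algebra, has compact support. He also showed that, for a large truncation parameter, this term is the untruncated one restricted to the semi-stable locus. We give a short proof of both statements: the summands of the kernel cancel in pairs under an explicit involution on simplices of the Tits building. The proof needs no hypothesis on the characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Arthur's truncated kernel \cite{A1} is an alternating sum of kernels indexed by the rational parabolic subgroups of a reductive group. Over a number field it is integrable. Over a function field more is true, as Lafforgue found for $GL_n$ and its inner forms \cite{Laf}: it has compact support, and for a large truncation parameter it is the ordinary kernel times the characteristic function of a compact set. Chaudouard proved an analogue for $\mathfrak{gl}_n$ \cite{Chau}. Yu \cite[Theorem 5.1]{Yu} extended these results to every reductive group $G$ over the constant field and to its Lie algebra, one coarse class at a time, under hypotheses on the characteristic $p$. His truncation depends on a second parameter $\xi$, which comes from the work of Chaudouard and Laumon \cite{CL}.

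The known proofs first partition the adelic quotient according to parabolic subgroups, and then regroup the alternating sum by means of identities between characteristic functions of cones. In \cite{Yu} the partition comes from Behrend's theorem on complementary polyhedra \cite{Behrend}, whose hypotheses are checked with Bruhat--Tits theory. The regrouping uses Langlands' combinatorial lemma and Arthur's functions $\Gamma_P$.

In this article we prove Yu's theorem with neither a partition nor such identities, and with no induction on the group. A point $x\in G(\AAA)$ gives a real number $h(v)$ to each vertex $v$ of the Tits building. The truncated kernel at $x$ is a sum $\sum_\sigma(-1)^{|\sigma|}k_\sigma$ over the simplices whose vertices all satisfy $h>0$. We apply the following rule:
\begin{quote}
\emph{find the highest vertex in the closed star of $\sigma$; remove it from $\sigma$ if it is there, and add it to $\sigma$ if it is not.}
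\end{quote}
When that vertex is high enough, the rule is an involution, it changes the sign, and it does not change $k_\sigma$. For a large truncation parameter, only the empty simplex can be left unpaired, and this gives the formula for the kernel. For an arbitrary parameter, an unpaired simplex confines $x$ to a compact set, and this gives the compactness of the support.

To work class by class, one must also know that an element of a parabolic subgroup lies in the same coarse class as its Levi component. In \cite[Section 7]{Yu} this rests on theorems of Gille and McNinch and on an induction along a filtration of the unipotent radical, and it is the reason for the hypotheses on $p$. We obtain it in a few lines by raising to a power of $p$. The hypotheses then disappear.

\begin{remark}
Labesse and Lemaire \cite{LL} carried Arthur's method, as presented in \cite{LW}, over to arbitrary and even twisted reductive groups over a function field. They obtain a coarse expansion in every characteristic, for groups, with $\xi=0$ and with a different definition of the classes.

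Several of our ingredients are classical, although we include their proofs. Lemmas \ref{siegel} and \ref{bruhat} are standard (cf.\ \cite[\S5]{A1} and \cite[Chapitre 3]{LW}). Lemma \ref{gap} is a form of the uniqueness of very unstable reductions in Harder's theory \cite{Harder}. Lemma \ref{kernel} is the corank one form of the comparison of kernels in \cite{Laf} and \cite[Lemma 8.1]{Yu}; see also \cite[I.2]{MW}. Killing a unipotent part by a power of $p$ is a familiar trick. The relation between instability and the Tits building goes back to Quillen, Stuhler and Grayson (see \cite{Grayson}), and reduction theory is combined with Morse theory on buildings in \cite{BKW}. Pairing simplices by adding or removing an extremal vertex is a usual device of discrete Morse theory \cite{Forman}. Our contribution is Proposition \ref{key}, which shows that such a pairing exists here and preserves the kernels.
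\end{remark}

\subsection{Structure of the article}
Section \ref{notation} fixes the notation and Section \ref{statement} states the theorem. Sections \ref{reduction} and \ref{jordan} contain the lemmas on reduction theory and on coarse classes. The involution is constructed in Section \ref{proof}, where the theorem is proved. We do not treat the quasi-polynomial dependence on the parameter or the applications given in \cite{Yu}.

\section{Notations}\label{notation}

\subsection{The groups}
Let $F$ be a global function field of characteristic $p$ with constant field $\Fq$. Let $\AAA$ be its ring of ad\`eles and $\mathcal O$ the subring of integral ad\`eles. We fix a place $\infty$, with residue field $\kappa_\infty$.

Let $G$ be a connected reductive group over $\Fq$, with Lie algebra $\gggg$ and center $Z_G$, and put $K=G(\mathcal O)$. We fix a Borel subgroup $B=TN$ over $\Fq$. Let $A$ be the maximal split subtorus of $T$, let $\Delta$ be the set of simple roots of $A$, and let $W$ be the relative Weyl group, with representatives chosen in $G(\Fq)$. The theorem is trivial for a torus, so we assume $\Delta\neq\emptyset$.

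Parabolic subgroups are always defined over $F$. For a standard one $P=M_PN_P$, we write $\Delta^P$ and $W^P$ for the simple roots and the Weyl group of $M_P$. For $\beta\in\Delta$, let $P_\beta$ be the standard parabolic subgroup with $\Delta^{P_\beta}=\Delta\setminus\{\beta\}$. We use the structure theory of \cite[\S\S20--21]{Borel} freely:
\begin{itemize}
\item every parabolic subgroup is $\delta^{-1}P\delta$ for a unique standard $P$ and a unique class $\delta\in P(F)\bs G(F)$;
\item the minimal parabolic subgroups inside $P$ are the $P(F)$-conjugates of $B$, and $P(F)=\coprod_{w\in W^P}B(F)wN(F)$;
\item for standard $P\subseteq Q$, the group $N_P^Q=N_P\cap M_Q$ is isomorphic to its Lie algebra as a pointed variety with an action of $A$.
\end{itemize}

\subsection{Roots and weights}
Put $\ago_B=\mathrm{Hom}(X^*(T)_F,\mathbb R)$, and let $\ago_G\subseteq\ago_B$ be the common kernel of the roots. The map $H:G(\AAA)\to\ago_B$ is defined by
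\[
q^{\chi(H(bk))}=|\chi(b)|_\AAA\qquad(b\in B(\AAA),\ k\in K,\ \chi\in X^*(B)_F).
\]

Let $\varpi_\beta$ be the fundamental weight attached to $\beta\in\Delta$. It is a non-negative combination of simple roots, and we rescale it so that the coefficients have sum $1$. Write $\alpha=\sum_\beta c_{\alpha\beta}\varpi_\beta$ for $\alpha\in\Delta$. Then $\sum_\beta c_{\alpha\beta}=1$. For $\beta\ne\alpha$ we have $c_{\alpha\beta}\leq0$, since it is a positive multiple of $\langle\alpha,\beta^\vee\rangle$. Hence $\alpha-\varpi_\alpha=\sum_{\beta\neq\alpha}|c_{\alpha\beta}|(\varpi_\alpha-\varpi_\beta)$, and for all $Y\in\ago_B$ we get
\begin{equation}\label{max}
\begin{aligned}
\varpi_\alpha(Y)=\max_\beta\varpi_\beta(Y)&\ \Longrightarrow\ \alpha(Y)\geq\varpi_\alpha(Y),\\
\varpi_\alpha(Y)=\min_\beta\varpi_\beta(Y)&\ \Longrightarrow\ \alpha(Y)\leq\varpi_\alpha(Y).
\end{aligned}
\end{equation}

For standard $Q$, let $\hat\tau_Q$ be the characteristic function of the set where $\varpi_\beta>0$ for all $\beta\in\Delta\setminus\Delta^Q$. It is not affected by the rescaling. For $X\in\ago_B$ put $d(X)=\min_{\alpha\in\Delta}\alpha(X)$.

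\subsection{The truncation parameters}
Let $\ago_{B,\infty}$ and $W_\infty$ be the analogues of $\ago_B$ and $W$ over $F_\infty$, and let $[\,\cdot\,]:\ago_{B,\infty}\to\ago_B$ be the natural projection. For $x=bk$ with $b\in B(\AAA)$ and $k\in K$, let $s_x\in W_\infty$ index the Bruhat cell containing the image of $k$ in $G(\kappa_\infty)$. Given $\xi\in\ago_{B,\infty}$ and $X\in\ago_B$, put
\[
Y(x)=H(x)+[s_x\xi]-X .
\]
We fix a common bound $c_\xi$ for the numbers $|\alpha([s\xi])|$ and $|\varpi_\alpha([s\xi])|$, where $\alpha\in\Delta$ and $s\in W_\infty$.

The function $Y$ is right invariant under a compact open subgroup of $K$. The function $\varpi_\beta(Y(x))$ is invariant under $Z_G(\AAA)$, and it is left invariant under $P_\beta(F)$. Indeed, $\varpi_\beta$ is a multiple of a rational character of $P_\beta$, and for $\delta\in P_\beta(F)$ we have $s_{\delta x}\in W_\infty^{P_\beta}s_x$.

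\subsection{Haar measures}
The measures on $N_P^Q(\AAA)$ and on its Lie algebra give covolume $1$ to the rational points. This applies in particular to $N_P(\AAA)$ and $\nnn_P(\AAA)$. We fix a Haar measure on $G(\AAA)$. We also fix a lattice $\Xi_G$ in $Z_G(F)\bs Z_G(\AAA)$ and lift it to $Z_G(\AAA)$. The map $H$ sends $\Xi_G$ isomorphically onto a lattice of $\ago_G$.

\section{Statement of the main theorem}\label{statement}

Let $\gamma$ lie in $G(F)$ or in $\gggg(F)$, and let $\gamma_s$ be its semi-simple part over $\bar F$. Following \cite{Yu}, two elements are called equivalent if their semi-simple parts are both $F$-rational and are conjugate under $G(F)$, or if neither semi-simple part is $F$-rational. Let $\mathcal E$ be the set of equivalence classes.

For $f\in\mathcal C_c^\infty(G(\AAA))$, $o\in\mathcal E$ and a standard parabolic subgroup $Q$, put
\[
k_{Q,o}(x)=\sum_{z\in\Xi_G}\ \sum_{\gamma\in o\cap M_Q(F)}\int_{N_Q(\AAA)}f(zx^{-1}\gamma nx)\,dn .
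\]
In the Lie algebra case, where $f\in\mathcal C_c^\infty(\gggg(\AAA))$, put
\[
k_{Q,o}(x)=\sum_{\gamma\in o\cap\mmm_Q(F)}\int_{\nnn_Q(\AAA)}f\bigl(\Ad(x^{-1})(\gamma+n)\bigr)\,dn .
\]
In both cases $k_{Q,o}$ is left invariant under $N_Q(\AAA)Q(F)$. The truncated kernel is
\begin{equation}\label{def}
k_o^{\xi,X}(x)=\sum_{Q\supseteq B}(-1)^{|\Delta\setminus\Delta^Q|}\sum_{\delta\in Q(F)\bs G(F)}\hat\tau_Q(Y(\delta x))\,k_{Q,o}(\delta x).
\end{equation}
The sum is finite by Lemma \ref{bruhat} below. Let $F^{\xi,X}$ be the characteristic function of the set of \emph{$(\xi,X)$-semi-stable} points, that is, of the $x$ such that
\[
\varpi_\beta(Y(\delta x))\leq0\qquad\text{for all }\beta\in\Delta\text{ and }\delta\in G(F).
\]

\begin{theorem}\label{main}
Let $p$ be arbitrary, and fix $f$ and $\xi$. The following holds both for $G$ and for $\gggg$.
\begin{enumerate}
\item For every $X\in\ago_B$, the functions $k_o^{\xi,X}$, $o\in\mathcal E$, are supported in a common compact subset of $G(F)\bs G(\AAA)/Z_G(\AAA)$.
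\item For every $X\in\ago_B$, the function $F^{\xi,X}$ is the characteristic function of a compact subset of $G(F)\bs G(\AAA)/Z_G(\AAA)$.
\item There is a constant $C$, depending only on $f$ and $\xi$, such that for $d(X)\geq C$ we have
\[
k_o^{\xi,X}(x)=F^{\xi,X}(x)\,k_{G,o}(x)\qquad(o\in\mathcal E,\ x\in G(\AAA)).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 5.1]{Yu}. There the group case assumes $p\nmid|\pi_1(G^{der})|$, the Lie algebra case assumes more, and (2) is stated for pairs $(\xi,X)$ that are called admissible. For those pairs the function $F^{\xi,X}$ of \cite{Yu} is the one above, by \cite[Proposition 6.5]{Yu}. No result of \cite{Yu} is used in our proof.
\end{remark}

Define $k^{\xi,X}$ in the same way as $k_o^{\xi,X}$, but without the condition $\gamma\in o$. Let $J^{\xi,X}(f)$ and $J_o^{\xi,X}(f)$ be the integrals of these two functions over $G(F)\bs G(\AAA)/\Xi_G$.

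\begin{coro}\label{coarse}
These integrals converge for all $\xi$ and $X$, and $J^{\xi,X}(f)=\sum_{o\in\mathcal E}J_o^{\xi,X}(f)$, with only finitely many non-zero terms.
\end{coro}

\begin{proof}
The functions $k_o^{\xi,X}$ are right invariant under one compact open subgroup. By Theorem \ref{main}(1) they are supported on one finite set of its orbits in $G(F)\bs G(\AAA)/\Xi_G$. At a given point only finitely many triples $(Q,\delta,\gamma)$ contribute, hence only finitely many classes $o$.
\end{proof}

\section{Reduction theory}\label{reduction}

We quote the two basic facts of reduction theory; see \cite{Harder}, \cite{Springer} or \cite[I.2.1]{MW}.
\begin{itemize}
\item[(R1)] The quotients $N_P^Q(F)\bs N_P^Q(\AAA)$ are compact, and $H:T(F)\bs T(\AAA)\to\ago_B$ is proper. Consequently $H:B(F)\bs G(\AAA)\to\ago_B$ is proper.
\item[(R2)] There is a constant $c_0\geq0$ with the following property. For standard $P$, call $x\in G(\AAA)$ \emph{$P$-reduced} if $\beta(H(x))\geq-c_0$ for all $\beta\in\Delta^P$. Then every coset $P(F)x$ contains a $P$-reduced point.
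\end{itemize}
Fact (R2) is the existence of Siegel sets for the groups $M_P$.

\begin{lemma}\label{siegel}
There is a compact set $\Omega\subseteq G(\AAA)$ such that, for standard $Q$, every $Q$-reduced point lies in $N_Q(\AAA)B(F)\,a\,\Omega$ for some $a\in A(F_\infty)$.
\end{lemma}

\begin{proof}
The group $H(A(F_\infty))$ is a lattice in $\ago_B$. By (R1) there are therefore compact sets $\Omega_T\subseteq T(\AAA)$ and $\Omega_N\subseteq N_B^Q(\AAA)$ such that every $x$ lies in $N_Q(\AAA)B(F)\,\Omega_N\,a\,\Omega_TK$ for some $a\in A(F_\infty)$. If $x$ is $Q$-reduced, then $\beta(H(a))$ is bounded below for $\beta\in\Delta^Q$. So $a^{-1}\Omega_Na$ stays in a fixed compact set.
\end{proof}

\begin{lemma}\label{bruhat}
Let $\beta\in\Delta$ and $x\in G(\AAA)$.
\begin{enumerate}
\item If $\delta\in B(F)wN(F)$, then $\varpi_\beta(H(\delta x))\leq(w^{-1}\varpi_\beta)(H(x))$.
\item For each real $r$, only finitely many $\delta\in P_\beta(F)\bs G(F)$ satisfy $\varpi_\beta(H(\delta x))>r$.
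\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=\bigwedge^j\gggg$ with $j=\dim\nnn_{P_\beta}$, and let $e\in V(\Fq)$ span the line $\bigwedge^j\nnn_{P_\beta}$. The group $P_\beta$ acts on $e$ by a character $\chi$, which is a positive multiple of $\varpi_\beta$. Choose an $\Fq$-basis of $V$ made of eigenvectors for $A$. For $y\in V(\AAA)$ put $\|y\|=\prod_\wp\max_i|y_i|_\wp$, where $\wp$ runs over the places of $F$. This height is $K$-invariant, so $\|g^{-1}e\|=q^{-\chi(H(g))}$ for $g\in G(\AAA)$.

(1) Write $x\in N(\AAA)tK$ with $t\in T(\AAA)$. By the product formula,
\[
q^{-\chi(H(\delta x))}=\|x^{-1}\delta^{-1}e\|=\|t^{-1}nw^{-1}e\|
\]
for some $n\in N(\AAA)$. The component of weight $w^{-1}\chi$ of the last vector is $t^{-1}w^{-1}e$. Its height is $q^{-(w^{-1}\chi)(H(x))}$, and this is at most the height of the whole vector.

(2) The condition bounds $\|x^{-1}\delta^{-1}e\|$, hence $\|\delta^{-1}e\|$. Only finitely many points of $\mathbb P(V)(F)$ have bounded height. Finally, the stabilizer of the line $Fe$ in $G(F)$ is $P_\beta(F)$, by the Bruhat decomposition and the fact that the stabilizer of $\chi$ in $W$ is $W^{P_\beta}$.
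\end{proof}

\begin{lemma}\label{gap}
There are constants $\varepsilon>0$ and $c\geq0$ with the following property. Let $P\subset Q$ be standard, with $\Delta^Q=\Delta^P\sqcup\{\alpha\}$. Let $x$ be $P$-reduced, with $\alpha(H(x))\geq0$. If $\beta\in\Delta$ and $\delta\in Q(F)\setminus P_\beta(F)P(F)$, then
\[
\varpi_\beta(H(\delta x))\leq\varpi_\beta(H(x))-\varepsilon\,\alpha(H(x))+c .
\]
\end{lemma}

\begin{proof}
We have $\delta\in B(F)wN(F)$ with $w\in W^Q$ and $w\notin W^{P_\beta}W^P$. Thus $\mu=w^{-1}\varpi_\beta$ lies in $W^Q\varpi_\beta$ but not in $W^P\varpi_\beta$. Starting from $\mu$, apply the reflection in a root $\eta\in\Delta^Q$ whenever the current weight is negative on $\eta^\vee$. Each step adds a positive multiple of $\eta$. The process ends at $\varpi_\beta$, the only element of the orbit that is dominant for $\Delta^Q$. The reflection in $\alpha$ must occur, since $\mu\notin W^P\varpi_\beta$. Therefore
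\[
\varpi_\beta-\mu=n_\alpha\alpha+\sum_{\eta\in\Delta^P}n_\eta\eta,\qquad n_\alpha>0,\quad n_\eta\geq0 .
\]
Now apply Lemma \ref{bruhat}(1) and the inequalities $\eta(H(x))\geq-c_0$. There are only finitely many choices of $(P,Q,\beta,w)$, so the constants can be taken uniform.
\end{proof}

\section{Jordan--Chevalley decomposition and Levi components}\label{jordan}

\begin{lemma}\label{levi}
Let $P$ be standard. Let $\gamma$ be an element of $P(F)$ or of $\ppp(F)$, and let $m$ be its Levi component. Then $\nu^{-1}\gamma_s\nu=m_s$ for some $\nu\in N_P(F)$. In particular, $\gamma$ and $m$ lie in the same class $o\in\mathcal E$.
\end{lemma}

\begin{proof}
Embed $G$ in $GL_j$, hence $\gggg$ in $\mathfrak{gl}_j$, and let $r\geq j$ be a power of $p$. Every $j\times j$ matrix $g$ over $\bar F$ satisfies $g^r=g_s^r$. Moreover $g\mapsto g^r$ is injective on semi-simple matrices, because it is injective on eigenvalues and preserves eigenspaces.

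The matrix $y=\gamma^r$ is a semi-simple element of $P(F)$, respectively of $\ppp(F)$, and its Levi component is $m^r$. In the Lie algebra case this holds because the $p$-th power is the $p$-operation, which commutes with the projection $\ppp\to\mmm_P$.

The connected centralizer of $y$ in $P$ is defined over $F$. It contains a maximal torus of $P_{\bar F}$ which contains $y$, respectively is tangent to $y$ \cite[9.1, 11.8, 11.10]{Borel}. By conjugacy all its maximal tori have this property, and one of them, say $S$, is defined over $F$ \cite[18.2]{Borel}. A maximal $F$-torus of $P$ lies in a Levi subgroup defined over $F$, and these Levi subgroups are conjugate under $N_P(F)$ \cite[Exp.~XXVI, 1.6, 1.8]{SGA3}. So $\nu^{-1}S\nu\subseteq M_P$ for some $\nu\in N_P(F)$.

Then $\nu^{-1}y\nu$ equals its own Levi component, which is $m^r$. In other words $(\nu^{-1}\gamma_s\nu)^r=m_s^r$, and the lemma follows by injectivity.
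\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

In the group case, only finitely many $z\in\Xi_G$ contribute to the kernels, and this finite set depends only on $f$. To see this, apply $|\chi(\cdot)|_\AAA$ to $zx^{-1}\gamma nx$ for the rational characters $\chi$ of $G$. After replacing $f$ by a finite sum of translates, we may therefore omit the sum over $\Xi_G$.

We treat the two cases together, in the notation of the group case. For $\gggg$, the argument of the test function runs over the Lie algebras of the groups named, $\gamma n$ means $\gamma+n$, and $x^{-1}yx$ means $\Ad(x^{-1})y$. The two proofs differ at a single step, which we spell out.

\subsection{Comparison of two kernels}

\begin{lemma}\label{kernel}
There is a constant $c_1\geq0$, depending only on $f$, with the following property. Let $P\subset Q$ be standard, with $\Delta^Q=\Delta^P\sqcup\{\alpha\}$. If $x$ is $P$-reduced and $\alpha(H(x))\geq c_1$, then $k_{Q,o}(x)=k_{P,o}(x)$ for all $o\in\mathcal E$.
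\end{lemma}

\begin{proof}
Put $M=M_Q$ and $N'=N_P^Q$. The point $x$ is $Q$-reduced, and $H$ and both kernels are left invariant under $N_Q(\AAA)B(F)$. By Lemma \ref{siegel} we may assume $x=a\omega$ with $a\in A(F_\infty)$ and $\omega\in\Omega$. Then $H(a)-H(x)$ is bounded. A weight $\eta$ of $A$ on the Lie algebra of $N'$ is a non-negative integral combination of $\Delta^Q$ that involves $\alpha$. Hence
\begin{equation}\label{large}
|\eta(a)|_\infty\to\infty\quad\text{as }c_1\to\infty,\text{ uniformly in }x\text{ and }\eta .
\end{equation}

For $y\in M(\AAA)$ put $\phi(y)=\int_{N_Q(\AAA)}f(\omega^{-1}yn\omega)\,dn$. This function is locally constant with compact support. Only finitely many functions $\phi$ arise as $\omega$ varies, because $f$ is invariant under conjugation by a compact open subgroup. We have $N_P=N'N_Q$. After dividing both kernels by the modulus of $a$ on $N_Q(\AAA)$, the identity to be proved becomes
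\begin{equation}\label{toprove}
\sum_{\gamma\in o\cap M(F)}\phi(a^{-1}\gamma a)=\sum_{m\in o\cap M_P(F)}\int_{N'(\AAA)}\phi(a^{-1}mna)\,dn .
\end{equation}

We first show that, for $c_1$ large, only elements $\gamma\in P(F)$ contribute on the left. Suppose that $\phi(a^{-1}\gamma a)\neq0$, so that $a^{-1}\gamma a$ lies in a fixed compact set.
\begin{itemize}
\item In the group case, $H(\gamma x)-H(x)=H(a^{-1}\gamma a\,\omega)-H(\omega)$ is bounded. Lemma \ref{gap} with $\beta=\alpha$ then forces $\gamma\in P_\alpha(F)\cap Q(F)=P(F)$.
\item In the Lie algebra case, an element $\gamma\in\mmm(F)\setminus\ppp(F)$ has a non-zero coordinate of weight $-\eta$, for some $\eta$ as above. The same coordinate of $\Ad(a^{-1})\gamma$ is an id\`ele of norm $|\eta(a)|_\infty$. The norm is bounded on compact subsets of $\AAA$, so this contradicts \eqref{large}.
\end{itemize}

By Lemma \ref{levi}, $o\cap M(F)\cap P(F)=(o\cap M_P(F))N'(F)$. Put
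\[
\psi_m(n)=\sum_{\nu\in N'(F)}\phi(a^{-1}m\nu na),\qquad n\in N'(F)\bs N'(\AAA).
\]
The left side of \eqref{toprove} is now $\sum_m\psi_m(1)$, and the right side is the sum of the mean values of the $\psi_m$. It remains to show that each $\psi_m$ is constant.

Choose a compact open subgroup $U=U_\infty\times U^\infty$ of $N'(\AAA)$, with $U_\infty\subseteq N'(F_\infty)$, under which all the functions $\phi$ are right invariant. Then $\psi_m$ is right invariant under $aUa^{-1}=aU_\infty a^{-1}\times U^\infty$. Since $N'$ is an affine space and $F+F_\infty$ is dense in $\AAA$, we have $N'(\AAA)=N'(F)N'(F_\infty)U^\infty$. By (R1), a fixed compact subset $\Omega_\infty$ of $N'(F_\infty)$ suffices in this product. By \eqref{large}, $\Omega_\infty\subseteq aU_\infty a^{-1}$ for $c_1$ large. Then $N'(\AAA)=N'(F)\,aUa^{-1}$, and $\psi_m$ is constant.
\end{proof}

\subsection{The kernel as a sum over simplices}
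A \emph{vertex} is a maximal proper parabolic subgroup. For a parabolic subgroup $R$, let $\sigma(R)$ be the set of vertices containing $R$. These sets are the \emph{simplices} of the Tits building. For standard $Q$ we have $\sigma(Q)=\{P_\beta:\beta\notin\Delta^Q\}$. Thus $R\mapsto\sigma(R)$ is injective, every subset of a simplex is a simplex, and $\sigma(G)=\emptyset$.

Let $\St(\sigma)$ be the set of vertices $v$ such that $\sigma\cup\{v\}$ is a simplex. It contains $\sigma$, and it shrinks when $\sigma$ grows. A vertex lies in $\St(\sigma(R))$ if and only if it has a minimal parabolic subgroup in common with $R$. So for standard $Q$,
\begin{equation}\label{star}
\St(\sigma(Q))=\{\delta^{-1}P_\beta\delta:\ \beta\in\Delta,\ \delta\in Q(F)\}.
\end{equation}

Fix $X$, $o$ and $x$. For a vertex $v=\delta^{-1}P_\beta\delta$, and for a simplex $\sigma=\sigma(\delta^{-1}Q\delta)$ with $Q$ standard, put
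\[
h(v)=\varpi_\beta(Y(\delta x)),\qquad k_\sigma=k_{Q,o}(\delta x).
\]
Let $D$ be the set of vertices with $h(v)>0$. It is finite by Lemma \ref{bruhat}(2), and it is empty exactly when $F^{\xi,X}(x)=1$. Definition \eqref{def} now reads
\begin{equation}\label{sum}
k_o^{\xi,X}(x)=\sum_{\sigma\subseteq D}(-1)^{|\sigma|}k_\sigma ,
\end{equation}
where $\sigma$ runs over simplices, including the empty one.

The numbers $h(v)$ and $k_\sigma$ do not change if, for some $\gamma\in G(F)$, we replace $x$ by $\gamma x$ and every parabolic subgroup $R$ by $\gamma R\gamma^{-1}$. By (R2), we can use this to put any given simplex $\sigma$ in \emph{standard position}. This means that $\sigma=\sigma(P)$ with $P$ standard, and that $x$ is $P$-reduced. In standard position every $P_\beta$ belongs to $\St(\sigma)$, and $h(P_\beta)=\varpi_\beta(Y(x))$.

With the constants of Lemmas \ref{gap} and \ref{kernel}, put
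\[
C=c_\xi+\max\bigl(c_1,\ (c+2c_\xi)/\varepsilon\bigr).
\]
This constant depends only on $f$ and $\xi$.

\begin{prop}\label{key}
Let $\sigma$ be a simplex and let $v\in\sigma$. Suppose that $h\leq h(v)$ on $\St(\sigma)$ and that $h(v)>C-d(X)$. Put $\sigma^-=\sigma\setminus\{v\}$. Then $k_{\sigma^-}=k_\sigma$, and $h<h(v)$ on $\St(\sigma^-)\setminus\St(\sigma)$.
\end{prop}

\begin{proof}
Put $\sigma$ in standard position. Then $\sigma=\sigma(P)$, $v=P_\alpha$ and $\sigma^-=\sigma(Q)$, with $\Delta^Q=\Delta^P\sqcup\{\alpha\}$. By hypothesis $h(v)=\varpi_\alpha(Y(x))$ is the largest of the numbers $\varpi_\beta(Y(x))$. So \eqref{max} gives $\alpha(Y(x))\geq h(v)$, and therefore
\[
\alpha(H(x))\geq h(v)+d(X)-c_\xi>C-c_\xi .
\]
Lemma \ref{kernel} now gives $k_{\sigma^-}=k_\sigma$.

Let $u\in\St(\sigma^-)\setminus\St(\sigma)$. By \eqref{star}, $u=\delta^{-1}P_\beta\delta$ with $\delta\in Q(F)\setminus P_\beta(F)P(F)$. By Lemma \ref{gap},
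\[
h(u)\leq h(P_\beta)-\varepsilon\,\alpha(H(x))+c+2c_\xi<h(P_\beta)\leq h(v).\qedhere
\]
\end{proof}

\subsection{The involution}
Order the vertices by the value of $h$, breaking ties in any fixed way. By Lemma \ref{bruhat}(2), every non-empty set of vertices has a greatest element. Let $\tp(\sigma)$ be the greatest element of $\St(\sigma)$. Put
\[
t=\max(0,\ C-d(X)).
\]
Let $\mathcal S$ be the set of simplices $\sigma\subseteq D$ with $h(\tp(\sigma))>t$. For $\sigma\in\mathcal S$ and $v=\tp(\sigma)$, define
\[
\sigma'=\begin{cases}\sigma\setminus\{v\}&\text{if }v\in\sigma,\\ \sigma\cup\{v\}&\text{if }v\notin\sigma.\end{cases}
\]
This is a simplex, and it is contained in $D$ because $h(v)>t\geq0$.

We claim that $\tp(\sigma')=v$ and $k_{\sigma'}=k_\sigma$. If $v\in\sigma$, both assertions follow from Proposition \ref{key}. If $v\notin\sigma$, then $v\in\St(\sigma')\subseteq\St(\sigma)$, so $\tp(\sigma')=v$. Proposition \ref{key}, applied to $\sigma'$, then gives $k_{\sigma'}=k_\sigma$.

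Hence $\sigma\mapsto\sigma'$ is an involution of $\mathcal S$ which preserves $k_\sigma$ and changes the parity of $|\sigma|$. The terms of \eqref{sum} indexed by $\mathcal S$ cancel, and we are left with
\begin{equation}\label{left}
k_o^{\xi,X}(x)=\sum_{\substack{\sigma:\ h>0\text{ on }\sigma,\\ h\leq t\text{ on }\St(\sigma)}}(-1)^{|\sigma|}k_\sigma .
\end{equation}

\subsection{End of the proof}
Suppose that $d(X)\geq C$, so that $t=0$. Since $\sigma\subseteq\St(\sigma)$, no non-empty simplex occurs in \eqref{left}. Every vertex lies in $\St(\emptyset)$, so the empty simplex occurs exactly when $D=\emptyset$. Its term is $k_{G,o}(x)$. This proves (3).

Now let $X$ be arbitrary. Suppose that some simplex $\sigma$ occurs in \eqref{left}, and put it in standard position $\sigma=\sigma(P)$. Then $\varpi_\beta(Y(x))\leq t$ for all $\beta\in\Delta$. Choose $\alpha\in\Delta$ for which $\varpi_\alpha(Y(x))$ is smallest. If $\alpha\notin\Delta^P$, then $P_\alpha\in\sigma$, so $\varpi_\alpha(Y(x))>0$. If $\alpha\in\Delta^P$, then \eqref{max} gives
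\[
\varpi_\alpha(Y(x))\geq\alpha(Y(x))\geq-c_0-c_\xi-\alpha(X).
\]
In both cases all the $\varpi_\beta(Y(x))$ are bounded above and below, independently of $x$ and $o$. So $H(x)$ is bounded modulo $\ago_G$. Since $H(Z_G(\AAA))$ is cocompact in $\ago_G$, fact (R1) places $x$ in a fixed compact subset of $G(F)\bs G(\AAA)/Z_G(\AAA)$.

This applies to every $x$ with $k_o^{\xi,X}(x)\neq0$. It also applies to every $x$ with $F^{\xi,X}(x)=1$, by taking $\sigma=\emptyset$. Each of these functions is right invariant under a compact open subgroup. The set where it is non-zero is therefore a finite union of orbits of that subgroup, and so it is compact. This proves (1) and (2).\qed

\end{document}
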